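\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Ok}{\mathbf{O}}
\newcommand{\Arc}{\mathbf{Arc}}
\newcommand{\YFS}{\mathbb{YFS}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\id}{\mathsf{id}}
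\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Loops}{Loops}
\DeclareMathOperator{\PLab}{PLab}

\title[A short proof for the diagrammatic Okada algebra]{A short proof of the diagram realization\\ and cellularity of the Okada algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Okada algebras are to the Young--Fibonacci lattice what the symmetric groups are to the Young lattice. Hivert and Scott showed that, for every choice of parameters, the Okada algebra $\Ok_N(X,Y)$ has a cellular basis indexed by $N!$ labelled non-crossing arc-diagrams, and that these diagrams form a copy of the Okada monoid.

We give a short, self-contained proof of their theorem. It needs no confluence argument, no analysis of reduced words and no Green relations. Closure of the diagrams under the product is obtained as a by-product. A rescaling of the generators trades the $Y$-parameters for a weight on the labels, and this gives the basis, a closed formula for its structure constants, and its cellularity.
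\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Young--Fibonacci lattice and the Okada algebras}
The Young lattice records the branching of irreducible representations along the tower of symmetric groups. It is the basic example of a differential poset in the sense of Stanley~\cite{Sta88}, and the Young--Fibonacci lattice is a second one. Okada~\cite{Oka94} found a tower of algebras whose branching, for generic parameters, is recorded by this second lattice.

\begin{definition}
Let $X=(x_1,\dots,x_{N-1})$ and $Y=(y_1,\dots,y_{N-2})$ be sequences in a commutative ring $\K$. The \defn{Okada algebra} $\Ok_N(X,Y)$ is the unital $\K$-algebra presented by generators $\E_1,\dots,\E_{N-1}$ and relations
\begin{equation}\label{eq:rel}
\E_i^2=x_i\E_i,\qquad
\E_i\E_j=\E_j\E_i\quad(|i-j|\ge2),\qquad
\E_{i+1}\E_i\E_{i+1}=y_i\E_{i+1}.
\end{equation}
Erasing the scalars gives a presentation of the \defn{Okada monoid} $\Ok_N$, whose generators are written $\e_i$.
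\end{definition}

For generic parameters, Okada proved that this algebra is semisimple, with a basis of monomials $\E_\sigma$ indexed by $\sigma\in\SG_N$. We recall these monomials in Section~\ref{sec:words}.

\subsection{Okada arc-diagrams}
Hivert and Scott~\cite{HS24,HS26} introduced the following diagram model. Place nodes $1,\dots,N$ up the left side of a rectangle and $\ov1,\dots,\ov N$ up its right side. Order them by $1<\dots<N<\ov N<\dots<\ov1$, and call $|a|=|\ov a|=a$ their \defn{height}. A \defn{labelled diagram} of rank $N$ is a non-crossing perfect matching of the nodes with a positive integer on each arc. An arc is \defn{left}, \defn{right} or \defn{propagating} according as it has two, zero or one of its ends on the left. The arc $\{a,b\}$ is \defn{nested} in $\{c,d\}$ if $c<a<b<d$.

\begin{definition}\label{def:okada}
The set $\Arc_N$ of \defn{Okada arc-diagrams} consists of the labelled diagrams of rank $N$ in which the label $\ell$ of every arc $\{a,b\}$ satisfies:
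\begin{enumerate}
\item $\ell\le\min(|a|,|b|)$;
\item $\ell\equiv\min(|a|,|b|)\pmod 2$;
\item all arcs nested in $\{a,b\}$ have labels greater than $\ell$.
\end{enumerate}
\end{definition}

The \defn{composition} $C\circ D$ of two labelled diagrams is the picture obtained by attaching the right side of $C$ to the left side of $D$. Each of its components is labelled by the least label of the arcs it contains. Discarding the closed loops leaves a labelled diagram, the \defn{product} $C\cdot D$. We write $\Loops(C,D)$ for the multiset of labels of the discarded loops.

The diagram $\id_N$ consists of the horizontal arcs $\{a,\ov a\}$, labelled $a$. For $1\le i<N$, the diagram $\A_i$ is obtained from it by replacing the arcs at heights $i$ and $i+1$ with $\{i,i+1\}$ and $\{\ov i,\ov{i+1}\}$, both labelled $i$.

\begin{theorem}[Hivert--Scott~\cite{HS26}]\label{thm:main}
Let $N\ge0$, and let $\K$, $X$ and $Y$ be arbitrary.
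\begin{enumerate}
\item[(A)] The set $\Arc_N$ is a monoid of cardinality $N!$ under the product above, and $\e_i\mapsto\A_i$ extends to an isomorphism $\Ok_N\to\Arc_N$. Each $D\in\Arc_N$ equals $\A_\sigma$ for exactly one $\sigma\in\SG_N$. We put $\E_D=\E_\sigma$.
\item[(B)] The family $(\E_D)_{D\in\Arc_N}$ is a $\K$-basis of $\Ok_N(X,Y)$, and
\[\E_C\,\E_D=\lambda(C,D)\,\E_{C\cdot D}\]
for a monomial $\lambda(C,D)$ in the parameters.
\item[(C)] This basis is cellular. The cell poset is the set of Fibonacci sets of rank $N$ under dominance, the cells are indexed by half diagrams, and the involution is the mirror map.
\end{enumerate}
\end{theorem}

The terms in (C) are defined in Section~\ref{sec:cell}. Our proof also determines $\lambda$ in closed form. Treat the parameters as indeterminates and define weights $w_1,\dots,w_N$ and $w(D)$ by
\[
w_1=w_2=1,\qquad w_{\ell+2}=y_\ell\,w_\ell,\qquad
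w(D)=\prod_{\text{arcs }\alpha\text{ of }D}w_{\operatorname{label}(\alpha)}.
\]
We show that
\begin{equation}\label{eq:lambda}
\lambda(C,D)=\frac{w(\id_N)\,w(C\cdot D)}{w(C)\,w(D)}
\prod_{\ell\in\Loops(C,D)}\frac{x_\ell\,w_\ell}{w_{\ell+1}}.
\end{equation}
The denominators always cancel, so the resulting monomial can be evaluated at any $X$ and $Y$.

\subsection{Rewriting versus rescaling}
The only complete proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{HS26}; the subsequent work~\cite{Har26} takes the theorem as input. That proof obtains the basis from the confluence of a weighted rewriting system on planar tilings, and the closure of $\Arc_N$ from a Jordan curve argument. Cellularity is deduced from a reduced three-term factorization, which relies on a study of reduced words, descents and $\mathcal J$-classes. The coefficient $\lambda$ is computed afterwards, from lattice walks in loop configurations.

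None of these tools is needed here. For (A), we check that the $\A_\sigma$ exhaust both the monoid generated by the $\A_i$ and the set $\Arc_N$, so closure requires no separate proof. For (B), we send $\E_i$ to $(w_{i+1}/w_i)\A_i$ in an algebra where only loops carry scalars. Along the monomial $\E_\sigma$ the scaling factors telescope to a function of the labels. This proves linear independence over $\Z[X,Y]$, hence for all parameters, and gives~\eqref{eq:lambda}. Part (C) is then read off from that formula.

Several ingredients come from earlier work. The bijection of Lemma~\ref{lem:insert} and the factorization behind Lemma~\ref{lem:slide} are those of~\cite[Propositions~3.56 and~3.57]{HS26}; we reprove them in coordinates that treat all arcs alike. The gluing of half diagrams is also from~\cite{HS26}. The loop-weighted product for $Y=(1,\dots,1)$ appears in~\cite{HS24}. It is a twisted semigroup algebra of the kind used by Wilcox~\cite{Wil07} and East~\cite{Eas21}. Hivert and Scott mention this route to cellularity, but set it aside because it requires knowing $\lambda$ beforehand. Lemma~\ref{lem:span} is the familiar reduction used by Jones~\cite{Jon83} for the Temperley--Lieb algebra, applied to Okada's monomials. Deducing freeness from a spanning set and a generic representation is a standard device, used for example in~\cite{AK94}. Finally, our check of the cell axiom is modelled on the Temperley--Lieb case in~\cite{GL96}.

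\section{Background}

We write $[N]=\{1,\dots,N\}$. All congruences are modulo $2$.

\subsection{Permutations and words}\label{sec:words}
Build the one-line notation of $\sigma\in\SG_N$ by inserting the letters $1,2,\dots,N$ in turn, and let $d_k\in[k]$ be the place at which $k$ is inserted. The map $\sigma\mapsto(d_1,\dots,d_N)$ is a bijection from $\SG_N$ to $[1]\times\dots\times[N]$. The \defn{normal word} of $\sigma$ is
\[
\E_\sigma=\prod_{k=1}^N\bigl(\E_{k-1}\E_{k-2}\cdots\E_{d_k}\bigr),
\]
where $k$ increases from left to right and the $k$th factor is empty if $d_k=k$. The same word defines $\e_\sigma$ and $\A_\sigma$. This agrees with the convention of~\cite{HS26}, where the code $c_k=k-d_k$ is used.

\subsection{Products and loops}
Call a labelled diagram \defn{bounded} if it satisfies Condition~(1) of Definition~\ref{def:okada}.

\begin{lemma}\label{lem:basic}
The bounded diagrams of rank $N$ form a monoid with identity $\id_N$, and
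\begin{equation}\label{eq:cocycle}
\Loops(B,C)\sqcup\Loops(B\cdot C,D)=\Loops(C,D)\sqcup\Loops(B,C\cdot D).
\end{equation}
The $\A_i$ satisfy the relations of $\Ok_N$. The only loop formed in these relations is a single loop, labelled $i$, in $\A_i\circ\A_i$.
\end{lemma}

\begin{proof}
A minimum can be computed in stages. So both bracketings of $B\cdot C\cdot D$ give the labelled paths of the picture $B\circ C\circ D$, and both sides of~\eqref{eq:cocycle} list its labelled loops. The label of a path is at most those of its first and last arcs, so a product of bounded diagrams is bounded. In a bounded diagram, prolonging an arc at height $a$ by a horizontal arc labelled $a$ does not change its label. Hence $\id_N$ is an identity.

The claims about $\A_i\circ\A_i$, and about $\A_i\circ\A_j$ for $|i-j|\ge2$, are immediate. In $\A_{i+1}\circ\A_i\circ\A_{i+1}$, the path starting at $i$ follows arcs labelled $i,i,i+1,i+2,i+1,i,i$ and ends at $\ov i$. What remains is the left arc of the first factor, the right arc of the last factor, and the horizontal lines at heights other than $i,i+1,i+2$. The product is thus $\A_{i+1}$, with no loop.
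\end{proof}

\section{The Okada monoid as a diagram monoid}

The aim of this section is part (A). We first reduce every word to a normal word. We then show that each factor of a normal word inserts one arc into a diagram, and that every Okada arc-diagram is built by such insertions in exactly one way.

\subsection{Reduction to normal words}

\begin{lemma}\label{lem:span}
Every product of generators of $\Ok_N(X,Y)$ equals $m\,\E_\sigma$ for some $\sigma\in\SG_N$ and some monomial $m$ in the parameters. Every element of $\Ok_N$ equals some $\e_\sigma$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. For $d\in[N]$ put $\rho_d=\E_{N-1}\cdots\E_d$, so that $\rho_N=1$. Then
\[
\rho_d\,\E_i=
\begin{cases}
\E_i\,\rho_d & \text{if } i<d-1,\\
\rho_{d-1} & \text{if } i=d-1,\\
x_d\,\rho_d & \text{if } i=d,\\
y_{i-1}\,(\E_{i-2}\cdots\E_d)\,\rho_i & \text{if } i>d.
\end{cases}
\]
For the last case, write $\rho_d=\rho_i\E_{i-1}v$ with $v=\E_{i-2}\cdots\E_d$, possibly empty. The word $v$ commutes with $\E_i$ and with $\rho_i$, and $\rho_i\E_{i-1}\E_i=y_{i-1}\rho_i$.

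By induction on its length, every word is therefore a monomial times $u\rho_d$, for some $d\in[N]$ and some word $u$ in $\E_1,\dots,\E_{N-2}$. Induction on $N$, applied to $u$, finishes the proof. The same computation without scalars holds in $\Ok_N$.
\end{proof}

\subsection{Inserting an arc}
Give the nodes $\ov1,\dots,\ov N,N,\dots,1$ the \defn{positions} $1,\dots,2N$, in this order. We write an arc as a pair of positions $(p,q)$ with $p<q$, and say that it \defn{starts} at $p$. The lower of the heights of its ends is $\min(p,2N+1-q)$. The nodes between $p$ and $q$ are matched among themselves, so $p\equiv 2N+1-q$. Conditions~(1) and~(2) on its label $\ell$ thus take the same form for left, right and propagating arcs:
\begin{equation}\label{eq:pos}
\ell\le p,\qquad \ell\le 2N+1-q,\qquad \ell\equiv p.
\end{equation}

\begin{definition}
Let $D\in\Arc_{N-1}$ and $d\in[N]$. The labelled diagram $I_d(D)$ of rank $N$ is obtained by adding $2$ to every position $\ge d$ of $D$, and inserting the arc $(d,d+1)$ with label $d$.
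\end{definition}

In particular, $I_N(D)$ is $D$ with a horizontal arc labelled $N$ added on top.

\begin{lemma}\label{lem:insert}
For $N\ge1$, the map $(D,d)\mapsto I_d(D)$ is a bijection from $\Arc_{N-1}\times[N]$ to $\Arc_N$.
\end{lemma}

\begin{proof}
For an old arc, insertion raises each of the two upper bounds in~\eqref{eq:pos} by $0$ or $2$. The new arc satisfies~\eqref{eq:pos} because $d\le N$. Nothing is nested in it, and any arc $(p,q)$ around it has label at most $p<d$. So $I_d(D)\in\Arc_N$.

Call an arc \defn{tight} if its label equals its starting position. The new arc is tight. The arcs starting after it are not, since they have been shifted. Hence $d$ is the last position at which a tight arc starts, and the map is injective.

Now take any diagram in $\Arc_N$. The arc starting at $1$ is tight, so there is a tight arc $(d,r)$ with $d$ maximal. Its label is $d$, so $d\le N$. If $r>d+1$, then an arc nested in it starts at $d+1$. That arc has a label greater than $d$ and so is tight, a contradiction. Thus $r=d+1$.

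Delete this arc and close the gap. This preserves Condition~(3) and all parities. For each remaining arc $(p,q)$, with label $\ell$, we check the two bounds of~\eqref{eq:pos} in rank $N-1$.
\begin{itemize}
\item If $p<d<q$, neither bound changes.
\item If $d<p$, only the first bound changes, to $p-2$. The arc was not tight, so $\ell\le p-2$ by parity.
\item If $q<d$, only the second bound changes, to $2N-1-q$. As $q<N$, we have $\ell\le p<N\le 2N-1-q$.
\end{itemize}
The result is some $D\in\Arc_{N-1}$, and the given diagram is $I_d(D)$.
\end{proof}

Multiplying by a generator slides the inserted arc down one step (Figure~\ref{fig:slide}).

\begin{lemma}\label{lem:slide}
For $D\in\Arc_{N-1}$ and $1\le d<N$ we have $I_{d+1}(D)\cdot\A_d=I_d(D)$, and no loop is formed.
\end{lemma}

\begin{proof}
Let $\alpha$ be the arc of $I_{d+1}(D)$ with an end at position $d$, that is, at the node $\ov d$. Its label is at most $d$. In the composition, $\alpha$ continues along the left arc of $\A_d$, then along the inserted arc $(d+1,d+2)$, and then, if $d+2\le N$, along the horizontal arc of $\A_d$ at height $d+2$. These arcs have labels at least $d$. So $\alpha$ keeps its label, and this end moves to position $d+2$. The right arc of $\A_d$ becomes the arc $(d,d+1)$, labelled $d$. Every other end is either untouched or prolonged horizontally, which changes nothing. The result is $I_d(D)$. A loop would have to contain the only left arc of $\A_d$, but that arc lies on the path through $\alpha$.
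\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,yscale=0.85,
  lb/.style={draw,thin,fill=white,rounded corners=3pt,inner sep=2pt,font=\scriptsize}]
\draw[thin,dotted] (2,-0.4)--(2,2.4) (5,-0.4)--(5,2.4) (10,-0.4)--(10,2.4);
\draw[blue] (0,0)--(2,0) node[pos=0.4,lb]{$\ell$};
\draw[blue] (2,0)..controls(3,0)and(3,1)..(2,1) node[pos=0.5,lb]{$d$};
\draw[blue] (2,1)..controls(1,1)and(1,2)..(2,2) node[pos=0.5,lb]{$d+1$};
\draw[blue] (2,2)--(5,2) node[pos=0.5,lb]{$d+2$};
\draw (5,0)..controls(4,0)and(4,1)..(5,1) node[pos=0.5,lb]{$d$};
\node at (1,-0.8){$I_{d+1}(D)$};
\node at (3.5,-0.8){$\A_d$};
\node at (6,1){$=$};
\draw[blue] (7,0)..controls(8.3,0)and(8,2)..(10,2) node[pos=0.5,lb]{$\ell$};
\draw (10,0)..controls(9,0)and(9,1)..(10,1) node[pos=0.5,lb]{$d$};
\node at (8.5,-0.8){$I_d(D)$};
\node[right] at (10,0){$\ov d$};
\node[right] at (10,1){$\ov{d+1}$};
\node[right] at (10,2){$\ov{d+2}$};
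\end{tikzpicture}
\caption{Sliding the inserted arc when $d+2\le N$. Here $\ell\le d$.}
\label{fig:slide}
\end{figure}

\subsection{The isomorphism}

\begin{proposition}\label{prop:normal}
The map $\sigma\mapsto\A_\sigma$ is a bijection from $\SG_N$ to $\Arc_N$. The labels of $\A_\sigma$ are $d_1,\dots,d_N$, counted with multiplicity, and no loop is formed when the normal word is multiplied out.
\end{proposition}

\begin{proof}
We show by induction on $N$ that $\A_\sigma=I_{d_N}\cdots I_{d_1}(\varnothing)$ with no loop formed, where $\varnothing$ is the diagram of rank $0$. The first $N-1$ factors of $\A_\sigma$ do not involve $\A_{N-1}$. Their product is therefore $I_N(D)$, where $D=I_{d_{N-1}}\cdots I_{d_1}(\varnothing)$ is the same product taken in rank $N-1$. By Lemma~\ref{lem:slide}, multiplying in turn by $\A_{N-1},\dots,\A_{d_N}$ gives $I_{d_N}(D)$ and forms no loop. The claim about labels follows, and bijectivity follows from Lemma~\ref{lem:insert}.
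\end{proof}

\begin{example}
For $\sigma=254163$ we have $(d_1,\dots,d_6)=(1,1,3,2,2,5)$. Listing the label found at each position, the six insertions read
\[
\mathbf{11}\to\mathbf{11}11\to11\mathbf{33}11\to1\mathbf{22}13311
\to1\mathbf{22}2213311\to1222\mathbf{55}213311.
\]
So $\A_\sigma=\A_1\,\A_3\A_2\,\A_4\A_3\A_2\,\A_5$ has the arcs $\{1,2\}$, $\{5,\ov1\}$, $\{3,4\}$, $\{6,\ov4\}$, $\{\ov2,\ov3\}$, $\{\ov5,\ov6\}$, with respective labels $1,1,3,2,2,5$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
By Lemma~\ref{lem:basic}, $\e_i\mapsto\A_i$ defines a morphism from $\Ok_N$ to the monoid of bounded diagrams. Every element of $\Ok_N$ is some $\e_\sigma$, by Lemma~\ref{lem:span}. The images $\A_\sigma$ are distinct and make up exactly $\Arc_N$, by Proposition~\ref{prop:normal}. So the morphism is injective with image $\Arc_N$. In particular $\Arc_N$ is closed under the product and has $N!$ elements.
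\end{proof}

\section{The Okada algebra as a diagram algebra}

We now put the parameters back. The aim of this section is to prove (B) together with formula~\eqref{eq:lambda}, and then to deduce (C).

\subsection{Rescaling the generators}

\begin{proof}[Proof of Theorem~\ref{thm:main}(B) and of~\eqref{eq:lambda}]
It suffices to treat the case where the parameters are indeterminates and $\K=\Z[X,Y]$. Indeed, extension of scalars preserves presentations, so every Okada algebra is obtained from this one by extension of scalars. It also carries a basis to a basis and specializes the structure constants.

For $1\le i<N$ put $t_i=w_{i+1}/w_i\in\Q(X,Y)$, so that $t_it_{i+1}=y_i$. Let $\mathcal T$ be the $\Q(X,Y)$-vector space with a basis of symbols $[D]$, for $D\in\Arc_N$, and with the product
\[
[C]\,[D]=\Bigl(\prod_{\ell\in\Loops(C,D)}\frac{x_\ell}{t_\ell}\Bigr)[C\cdot D].
\]
This makes sense by (A), and because a loop contains a left arc of $D$ and so has a label less than $N$. By Lemma~\ref{lem:basic}, $\mathcal T$ is associative with unit $[\id_N]$, the elements $[\A_i]$ and $[\A_j]$ commute for $|i-j|\ge2$, and
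\[
[\A_i]^2=\frac{x_i}{t_i}[\A_i],\qquad [\A_{i+1}][\A_i][\A_{i+1}]=[\A_{i+1}].
\]
Hence the elements $t_i[\A_i]$ satisfy~\eqref{eq:rel}. So there is a morphism of $\Z[X,Y]$-algebras
\[
\phi:\Ok_N(X,Y)\longrightarrow\mathcal T,\qquad \E_i\longmapsto t_i[\A_i].
\]
For $D=\A_\sigma$, Proposition~\ref{prop:normal} gives
\begin{equation}\label{eq:phi}
\phi(\E_D)=\Bigl(\prod_{k=1}^N t_{k-1}\cdots t_{d_k}\Bigr)[D]
=\Bigl(\prod_{k=1}^N\frac{w_k}{w_{d_k}}\Bigr)[D]
=\frac{w(\id_N)}{w(D)}\,[D].
\end{equation}
The $\E_D$ are therefore linearly independent. They span by Lemma~\ref{lem:span}, so they form a basis.

The same lemma gives $\E_C\E_D=m\,\E_B$ for some $B\in\Arc_N$ and some monomial $m\in\Z[X,Y]$. Applying $\phi$ and using~\eqref{eq:phi}, we get
\[
\frac{w(\id_N)^2}{w(C)\,w(D)}\Bigl(\prod_{\ell\in\Loops(C,D)}\frac{x_\ell}{t_\ell}\Bigr)[C\cdot D]
=m\,\frac{w(\id_N)}{w(B)}\,[B].
\]
Thus $B=C\cdot D$, and $m$ is the right-hand side of~\eqref{eq:lambda}.
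\end{proof}

\begin{remark}
In Lemma~\ref{lem:span} a factor $x_i$ appears exactly when one letter is lost, and a factor $y_i$ exactly when two are. So normal words have minimal length, and $\lambda(C,D)=1$ whenever the length of $C\cdot D$ is the sum of the lengths of $C$ and $D$.
\end{remark}

\begin{example}
Consider the rank $8$ product computed in~\cite[Section~6.2]{HS26}. Apart from labels $1$ and $2$, which have weight $1$, the labels are $4,4,5$ in $C$, then $4,5$ in $D$, and $4,5,5$ in $C\cdot D$. There is one loop, labelled $2$. Formula~\eqref{eq:lambda} gives
\[
\lambda(C,D)=\frac{w_1\cdots w_8}{w_4^2}\cdot\frac{x_2w_2}{w_3}
=x_2\,y_1^2\,y_2\,y_3^2\,y_4^2\,y_5\,y_6,
\]
which is the value found there from lattice walks.
\end{example}

\subsection{Half diagrams and cellularity}\label{sec:cell}
We first describe the cell datum of~\cite{HS26}. A \defn{Fibonacci set} of rank $N$ is a set $\{s_1<\dots<s_k\}\subseteq[N]$ with $k\equiv N$ and $s_j\equiv j$ for all $j$. These sets form a poset $\YFS_N$ under \defn{dominance}: $S'\preceq S$ if $|S'|\le|S|$ and, for each $j\le|S'|$, the $j$th largest element of $S'$ is at most the $j$th largest element of $S$.

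Let $D^\star$ be the left-right mirror image of a labelled diagram $D$. The \defn{left half} of $D$ consists of its left arcs, together with a \defn{half arc} for each propagating arc. The half arc remembers the left end and the label, and its other end is free. The \defn{right half} of $D$ is the left half of $D^\star$.

Such a half diagram $H$ is \defn{Okada} if it satisfies Conditions~(1)--(3). For a half arc at $a$, we read $\min(|a|,|b|)$ as $a$, and regard all arcs and half arcs above $a$ as nested in it. Let $\PLab(H)$ be the set of labels of the half arcs. Let $\MM(S)$ be the set of Okada half diagrams of rank $N$ with $\PLab(H)=S$.

\begin{lemma}\label{lem:glue}
Taking left and right halves gives a bijection
\[
\Arc_N\longrightarrow\bigsqcup_{S\in\YFS_N}\MM(S)\times\MM(S),
\]
whose inverse we write $(L,R)\mapsto L\bowtie R$. Moreover $\MM(S)\ne\varnothing$ for each $S\in\YFS_N$.
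\end{lemma}

\begin{proof}
Let a half diagram have half arcs at $a_1<\dots<a_k$. The other nodes are paired within the gaps between them, so $a_j\equiv j$ and $k\equiv N$. If the half diagram is Okada, the labels of these half arcs increase and have the same parities, so they form a Fibonacci set.

Given $L,R\in\MM(S)$, the only non-crossing way to glue $L$ to the mirror image of $R$ joins their $j$th half arcs for each $j$. These have equal labels, and their ends have heights of equal parity. Also, a left arc and a right arc are never nested in one another. So Conditions~(1)--(3) hold for a diagram exactly when they hold for both halves.

To get an element of $\MM(S)$, put a half arc labelled $s$ at each $s\in S$. The gaps have even size; fill them with arcs $\{a,a+1\}$ labelled $a$.
\end{proof}

By the definition of Graham and Lehrer~\cite{GL96}, part (C) means that the basis $(\E_{L\bowtie R})$ has the following two properties.
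\begin{enumerate}
\item[(C1)] The linear map $\E_{L\bowtie R}\mapsto\E_{R\bowtie L}$ is an anti-automorphism.
\item[(C2)] For $a\in\Ok_N(X,Y)$ and $L,R\in\MM(S)$, we have
\[
a\,\E_{L\bowtie R}\in\sum_{L'\in\MM(S)}r_a(L',L)\,\E_{L'\bowtie R}+J_{\prec S},
\]
with scalars $r_a(L',L)$ independent of $R$. Here $J_{\prec S}$ is the span of the $\E_{G\bowtie H}$ with $G,H\in\MM(S')$ and $S'\prec S$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(C)]
Both properties survive extension of scalars, so we again work over $\Z[X,Y]$. The mirror map exchanges the two halves, reverses products, and preserves the labels of arcs and loops. By~\eqref{eq:lambda}, $\lambda(D^\star,C^\star)=\lambda(C,D)$. This proves (C1).

For (C2) we may take $a=\E_C$. Put $D=L\bowtie R$. The picture $C\circ D$ is obtained by attaching $L$ to $C$, prolonging the free ends without changing any label, and adding the right arcs of $D$. Hence $\Loops(C,D)$ and the left half $L'$ of $C\cdot D$ depend only on $C$ and $L$. So does $S'=\PLab(L')$.

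Each propagating arc of $C\cdot D$ reaches the right side along a propagating arc of $D$ whose label is at least as large. This defines an injection $f:S'\to S$ with $f(s)\ge s$. Applying $f$ to the $j$ largest elements of $S'$, for each $j$, shows that $S'\preceq S$. If $S'\ne S$, then $\E_C\E_D\in J_{\prec S}$ for every $R$.

If $S'=S$, then $f$ is the identity. Every propagating arc of $D$ is then the last piece of a propagating arc of $C\cdot D$ with the same label. So the right half is unchanged, and
\[
\E_C\,\E_{L\bowtie R}=\lambda(C,D)\,\E_{L'\bowtie R}.
\]
The only part of~\eqref{eq:lambda} that could depend on $R$ is the ratio $w(L'\bowtie R)/w(L\bowtie R)$. The propagating arcs and the right arcs contribute equally to its numerator and denominator. So $\lambda(C,D)$ is independent of $R$, which proves (C2).
\end{proof}

\section{Prospectives}

Hivert and Scott go on to treat the Robinson--Schensted correspondence, the Green orders and the branching of cell modules. We have neither used nor reproved those results, nor their rule for $\lambda$ by lattice walks, whose role is taken here by~\eqref{eq:lambda}.

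They also conjecture a factorization of the Gram determinants of the cell modules into clone Schur functions. By~\eqref{eq:phi}, the generic Okada algebra and the loop algebra $\mathcal T$ differ only by an explicit diagonal change of basis. It would be interesting to study that conjecture in $\mathcal T$, where every non-zero entry of a Gram matrix is a product of loop weights.

\begin{thebibliography}{Oka94}

\bibitem[AK94]{AK94}
S.~Ariki and K.~Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr\SG_n$ and construction of its irreducible representations}, Adv. Math. \textbf{106} (1994), 216--243.

\bibitem[Eas21]{Eas21}
J.~East, \emph{Presentations for Temperley--Lieb algebras}, arXiv:2101.02862 (2021).

\bibitem[GL96]{GL96}
J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras}, Invent. Math. \textbf{123} (1996), 1--34.

\bibitem[Har26]{Har26}
Harikrishnan~T~R, \emph{A Gelfand model for the Okada algebra}, arXiv:2609.21607 (2026).

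\bibitem[HS24]{HS24}
F.~Hivert and J.~Scott, \emph{Diagram model for the Okada algebra and monoid}, S\'em. Lothar. Combin. \textbf{91B} (2024), Article~25; arXiv:2404.16733.

\bibitem[HS26]{HS26}
F.~Hivert and J.~Scott, \emph{Diagrammatic Okada monoid and cellularity of the Okada algebra}, arXiv:2609.01440 (2026).

\bibitem[Jon83]{Jon83}
V.~F.~R.~Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[Oka94]{Oka94}
S.~Okada, \emph{Algebras associated to the Young--Fibonacci lattice}, Trans. Amer. Math. Soc. \textbf{346} (1994), 549--568.

\bibitem[Sta88]{Sta88}
R.~P.~Stanley, \emph{Differential posets}, J. Amer. Math. Soc. \textbf{1} (1988), 919--961.

\bibitem[Wil07]{Wil07}
S.~Wilcox, \emph{Cellularity of diagram algebras as twisted semigroup algebras}, J. Algebra \textbf{309} (2007), 10--31.

\end{thebibliography}

\end{document}
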